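# A short proof that affine equivariant estimators of the linear discriminant have proportional limiting covariances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radojičić, Nordhausen and Virta showed that, in a two-group normal mixture, all asymptotically normal affine equivariant estimators of the discriminant direction have the same limiting covariance matrix up to a factor $C>0$. We prove this from one exact identity for scalar projections of the estimator, with no auxiliary lemmas. The identity also gives $C>0$, which is part of the original statement but is not established by the original proof. As by-products, we prove that $C$ exceeds the constant of supervised discriminant analysis, and we obtain the constants of four skewness-based estimators in a single calculation.

## 1. The theorem and previous work

Let $x=(x_1,\dots,x_n)$ be an i.i.d. sample from

$$\alpha_1N_p(\mu_1,\Sigma)+\alpha_2N_p(\mu_2,\Sigma).\tag{1}$$

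The weights $\alpha_1,\alpha_2>0$ are fixed, $\Sigma$ is positive definite, and $h=\mu_2-\mu_1\neq0$. Put

$$\theta=\Sigma^{-1}h,\qquad \tau=\delta^2=h^\top\Sigma^{-1}h\ \ (\delta>0),\qquad \beta=\alpha_1\alpha_2,\qquad Q=I_p-\frac{\theta\theta^\top}{\|\theta\|^2}.$$

A statistic $T_n=T_n(x)\in\mathbb R^p$ is *affine equivariant* if

$$T_n(A^\top x_1+b,\dots,A^\top x_n+b)=A^{-1}T_n(x_1,\dots,x_n)$$

for all invertible $A$ and all $b$. We write $\rightsquigarrow$ for convergence in law, and $\phi,\Phi$ for the standard normal density and distribution function.

**Theorem** ([1, Theorem 2]). *Suppose that*

*(i) $T_n$ is affine equivariant, and*

*(ii) $\sqrt n\,(T_n-B\theta)$ has a normal limit law for some constant $B\ne0$.*

*Then there is a constant $C>0$ such that*

$$\sqrt n\left(\operatorname{sgn}(B)\frac{T_n}{\|T_n\|}-\frac{\theta}{\|\theta\|}\right)\rightsquigarrow N_p\!\left(0,\;C\,\frac{\tau}{\|\theta\|^2}\,Q\Sigma^{-1}Q\right).\tag{2}$$

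The factor $\operatorname{sgn}(B)$ is omitted in [1]. It is needed because $-T_n$ satisfies the hypotheses whenever $T_n$ does. We do not assume that the limit in (ii) is centred or nonsingular, and we need (ii) only at the parameter value under consideration.

### Previous work

The form (2) was first obtained case by case in [2], for supervised linear discriminant analysis (LDA) and for three projection pursuit estimators. The only proof of the general theorem that I know is the one in [1]. It has three parts:

1. A chain of asymptotic expansions relates the normalized estimator for general $\Sigma$ to the normalized estimator for $\Sigma=I_p$ (Lemma 12 there).
2. The symmetric matrices invariant under all orthogonal maps fixing a vector are classified (Lemma 13).
3. The resulting two-parameter covariance matrix is transformed back.

That argument yields a real constant $C$ and does not exclude $C=0$. The paper also states that the LDA value $(1+\beta\tau)/(\beta\tau)$ is a lower limit for $C$, but gives only a heuristic reason.

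### What is new

Reducing (1) to a canonical form by a linear map is classical; see Efron [3]. We use the same symmetry of the model as [1]. The simplification is to **fix a test vector $t$ first, and then choose canonical coordinates in which $t^\top T_n$ is a multiple of a single coordinate**. The quadratic form $t^\top\Sigma^{-1}t$ then appears exactly, at every sample size. There is no expansion to transfer and no invariant matrix to classify, so both lemmas become unnecessary.

Steps 1 and 2 below replace the whole proof in [1]. They use only the completion of an orthonormal basis, the Cramér–Wold device and one application of the delta method. Step 3 supplies the missing inequality $C>0$.

Sections 3 and 4 are supplements and are not needed for the theorem. Section 3 proves the lower limit stated in [1], with strict inequality. Section 4 reproves Theorems 5–7 of [1].

## 2. Proof of the theorem

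Replacing $T_n$ by $-T_n$ if necessary, assume $B>0$. If $p=1$, then $Q=0$ and (2) holds for any $C$, so assume $p\ge2$.

A *canonical sample* is one of the form

$$z_i=\delta\ell_ie_1+g_i,\qquad \ell_i\sim\text{Bernoulli}(\alpha_2),\quad g_i\sim N_p(0,I_p),$$

with all $\ell_i$ and $g_i$ independent. Let $a_n$ and $b_n$ be the first two coordinates of $T_n(z)$.

**Step 1: an exact identity.** Fix a nonzero $t\perp\theta$ and put $\rho=(t^\top\Sigma^{-1}t)^{1/2}$. The vectors $\theta/\delta$ and $\Sigma^{-1}t/\rho$ are orthonormal for the inner product $v^\top\Sigma w$. Complete them to an orthonormal basis, and let $M$ have this basis as its columns. Then

$$M^\top\Sigma M=I_p,\qquad M^\top h=\delta e_1,\qquad M^\top t=\rho e_2.$$

So $z_i=M^\top(x_i-\mu_1)$ is a canonical sample. By (i), $T_n(x)=MT_n(z)$, and therefore

$$t^\top T_n(x)\ \overset{d}{=}\ (t^\top\Sigma^{-1}t)^{1/2}\,b_n\qquad\text{for every }t\perp\theta.\tag{3}$$

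The law on the right is the same for $t$ and $-t$. Hence, in every model of the form (1),

$$t^\top T_n(x)\text{ is symmetric about }0\text{ whenever }t\perp\theta.\tag{4}$$

**Step 2: the limit.** We have $T_n(z)-B\delta e_1=M^{-1}(T_n(x)-B\theta)$. By (ii), $a_n\to B\delta$ in probability and $\sqrt n\,b_n$ has a normal limit. This limit is centred by (4). Write its variance as $B^2\tau C$, with $C\ge0$.

Taking $t=Qv$ in (3) for arbitrary $v$, the Cramér–Wold device gives

$$\sqrt n\,QT_n(x)\rightsquigarrow N_p(0,\;B^2\tau C\,Q\Sigma^{-1}Q).\tag{5}$$

The map $v\mapsto v/\|v\|$ has derivative $Q/(B\|\theta\|)$ at $B\theta$, and $Q\theta=0$. So the delta method turns (5) into (2).

**Step 3: positivity.** The sample $z_i'=z_i-\ell_ie_2/\sqrt n$ follows a model (1) with discriminant vector $\delta e_1-e_2/\sqrt n$. This vector is orthogonal to $t_n=e_1/\delta+\sqrt n\,e_2$, so (4) gives

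$$P\{t_n^\top T_n(z')\le0\}\ge 1/2.$$

Given the labels $\ell_i$, the samples $z$ and $z'$ are normal vectors in $\mathbb R^{np}$ with identity covariance and with means at distance $d\le1$. Their total variation distance is $2\Phi(d/2)-1\le1/\sqrt{2\pi}<0.4$. Averaging over the labels,

$$P\{t_n^\top T_n(z)\le0\}\ge0.1\qquad\text{for every }n.$$

If $C$ were $0$, then $t_n^\top T_n(z)=a_n/\delta+\sqrt n\,b_n$ would converge in probability to $B>0$, a contradiction. ∎

The constant $C$ was defined from the canonical sample alone. So the proof also shows that, for a given estimator, $C$ depends on $(h,\Sigma)$ only through $\tau$.

## 3. A lower bound for $C$

Step 3 is an instance of Le Cam's two-point method. A better choice of the second point gives an explicit bound. The argument follows Pfanzagl's treatment of median unbiased estimators [4], with (4) supplying the median unbiasedness. An analogous Cramér–Rao bound is known in independent component extraction [5].

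Let $f$ be the density of $y=z_{11}-Ez_{11}$, the centred first coordinate of a canonical observation. Its variance is $\sigma^2=1+\beta\tau$. Put $\psi=f'/f$ and $J=E\psi(y)^2$.

**Proposition 1.** *If $p\ge2$, then under (i) and (ii),*

$$C\ \ge\ \frac1{J-\sigma^{-2}}\ >\ \frac{1+\beta\tau}{\beta\tau}.$$

*Proof.* For some constants $c_1,c_2$ we have $\psi(y)=-y+c_1+\delta/(1+e^{c_2-\delta y})$. So $\psi$ is nonlinear, $\psi'>-1$, and $\psi'$ and $\psi''$ are bounded. Integration by parts gives $E[y\psi(y)]=-1$ and $J=-E\psi'(y)<1$. Thus

$$H:=E\big(\psi(y)+y/\sigma^2\big)^2=J-\sigma^{-2}\in(0,\,1-\sigma^{-2}),$$

which gives the second inequality.

For the first, assume $B>0$. Let $P_n$ be the law of the centred canonical sample; centring does not change $T_n$. The first two coordinates $(y,g)$ of an observation have density $f(y)\phi(g)$. Put $\varepsilon=n^{-1/2}$, and define $P_n'$ by replacing this density with

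$$(1+\varepsilon^2/\sigma^2)\,f(y-\varepsilon g)\,\phi(g+\varepsilon y/\sigma^2).$$

This is an invertible linear image of the centred canonical model, and its discriminant vector is $\delta(e_1-\varepsilon e_2)$. Let $F_n=\{(e_1+\sqrt n\,e_2)^\top T_n>0\}$. By (4) and Step 2,

$$P_n'(F_n)\le1/2,\qquad P_n(F_n)\to\Phi(C^{-1/2}).$$

By Taylor's formula, under $P_n$ the log likelihood ratio $\Lambda_n=\log(dP_n'/dP_n)$ equals

$$-\frac1{\sqrt n}\sum_i g_i\Big(\psi(y_i)+\frac{y_i}{\sigma^2}\Big)+\frac1{2n}\sum_i\Big(g_i^2\psi'(y_i)-\frac{y_i^2}{\sigma^4}+\frac2{\sigma^2}\Big)+o_P(1).$$

Hence $\Lambda_n\rightsquigarrow\Lambda\sim N(-H/2,H)$. With $k=e^{-H/2}$,

$$P_n(F_n)-\frac k2\ \le\ E\big[(1-ke^{\Lambda_n})1_{F_n}\big]\ \le\ E(1-ke^{\Lambda_n})_+.$$

The last integrand is a bounded continuous function of $\Lambda_n$, so its expectation converges to

$$P(\Lambda<H/2)-k\,E\big[e^{\Lambda}1_{\{\Lambda<H/2\}}\big]=\Phi(\sqrt H)-\frac k2.$$

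Therefore $\Phi(C^{-1/2})\le\Phi(\sqrt H)$, that is, $C\ge1/H$. ∎

## 4. The constants of the skewness-based estimators

Assume $p\ge2$ and, as in [1], $\alpha_1>\alpha_2$. Choose a matrix $L$ such that the vectors $w_i=L(x_i-\bar x)$ satisfy $n^{-1}\sum_i w_iw_i^\top=I_p$. Put

$$K(a,b,c)=\frac1n\sum_i(a^\top w_i)(b^\top w_i)(c^\top w_i),\qquad K_{jkl}=K(e_j,e_k,e_l).$$

Each of the following estimators has the form $T_n=L^\top v$.

- **Skewness vector** [7]: $v_j=\sum_kK_{jkk}$.
- **TOBI** [6]: $v$ maximizes $\sum_{k,l}K(v,e_k,e_l)^2$ over unit vectors.
- **3-JADE** [1]: $v$ maximizes $\sum_kK(v,v,e_k)^2$ over unit vectors.
- **Skewness projection pursuit** [2]: $v$ maximizes $K(v,v,v)^2$ over unit vectors.

In the last three cases take any measurable maximizer, with its sign chosen so that $\theta^\top T_n\ge0$.

**Proposition 2** ([1, Theorems 5–7] and the limit law in [2, Theorem 3]). *The last three estimators satisfy (2), with $B>0$ and*

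$$C=C_0:=\frac{(1+\beta\tau)(\beta\tau^2+6\beta\tau+2)}{\beta^2(1-4\beta)\tau^3}.$$

*The skewness vector satisfies (2), with $B>0$ and*

$$C=C_0+\frac{2(p+1)(1+\beta\tau)^4}{\beta^2(1-4\beta)\tau^3}.$$

*Proof.* **Coordinates.** Any other whitening matrix is $OL$ with $O$ orthogonal. It replaces $v$ by $Ov$ and leaves $L^\top v$ unchanged. The data $A^\top x_i+b$ are whitened by $L(A^\top)^{-1}$, with the same $w_i$. So the set of possible values of $T_n$ does not depend on $L$ and is affine equivariant.

Take a canonical sample, subtract its population mean, and divide its first coordinate by $\sigma$. An observation becomes $X=(u,g_2,\dots,g_p)$, with independent standardized coordinates and normal $g_j$. The cumulants of a Bernoulli variable give

$$s:=Eu^3=\frac{\beta\sqrt{1-4\beta}\;\tau^{3/2}}{\sigma^3}>0,\qquad \kappa:=Eu^4=3+\frac{\beta(1-6\beta)\tau^2}{\sigma^4}.$$

All other third moments of $X$ vanish. Whiten these data with $L$ *lower triangular* with positive diagonal. Then $L=I_p+O_P(n^{-1/2})$ and $K_{111}\to s$ in probability, and every other $K_{jkl}$ is $O_P(n^{-1/2})$.

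**Third moments.** Write $\langle\cdot\rangle$ for a sample average, and $\approx$ for equality up to $o_P(n^{-1/2})$. We have $w=X+DX-m$, where $D=L-I_p$ and $m=L\langle X\rangle$. Here $m_2\approx\langle g_2\rangle$. Since $\langle w_1w_2\rangle=0$ and $D_{12}=0$, also $D_{21}\approx-\langle ug_2\rangle$. Expanding $\langle w_2w_k^2\rangle$ to first order in $D$ and $m$ gives

$$K_{2kk}\approx\langle g_2X_k^2\rangle+sD_{21}1_{\{k=1\}}-m_2\,(1+2\cdot1_{\{k=2\}}).$$

That is,

$$K_{211}\approx\langle g_2(u^2-su-1)\rangle,\qquad K_{222}\approx\langle g_2^3-3g_2\rangle,\qquad K_{2kk}\approx\langle g_2(g_k^2-1)\rangle\quad(k\ge3).\tag{6}$$

These $p$ functions of $X$ are centred and uncorrelated. Their variances are, respectively,

$$V:=\kappa-1-s^2=\frac{\beta\tau^2+6\beta\tau+2}{\sigma^6},\qquad 6,\qquad 2.$$

**The vector $v$.** For the skewness vector, divide $v$ by $s$, which does not affect the direction of $T_n$. Then $v\to e_1$ in probability, and $v_j=s^{-1}\sum_kK_{jkk}$.

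The other three objectives converge uniformly on the sphere, in probability, to $s^2v_1^2$, $s^2v_1^4$ and $s^2v_1^6$. So $v\to e_1$ up to sign, and the maximum value $\lambda$ tends to $s^2$. Take $v_1\ge0$. The Lagrange conditions say that $\lambda v_j$ equals, respectively,

$$\sum_{k,l}K_{jkl}\,K(v,e_k,e_l),\qquad\sum_kK(e_j,v,e_k)\,K(v,v,e_k),\qquad K(e_j,v,v)\,K(v,v,v).$$

For $j\ge2$ every $K_{jkl}$ is $O_P(n^{-1/2})$, so all other factors may be replaced by their limits. In all three cases this gives $v_j\approx s^{-1}K_{j11}$.

For all four estimators, then, $v\to e_1$ and $v_j=O_P(n^{-1/2})$ for $j\ge2$. Undoing the division by $\sigma$, we get $T_n(z)\to e_1/\sigma$ in probability. By triangularity,

$$b_n=\sum_{j\ge2}L_{j2}v_j\approx v_2.$$

By (6) and the central limit theorem, $\sqrt n\,b_n\rightsquigarrow N(0,W/s^2)$. Here $W=V$ for the three maximizers, and $W=V+6+2(p-2)=V+2(p+1)$ for the skewness vector.

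**Conclusion.** These limits hold for every choice of maximizers. They therefore apply to $M^{-1}T_n(x)$ for each matrix $M$ of Step 1, the two sign conventions agreeing with probability tending to one. Hence $T_n(x)\to B\theta$ with $B=1/(\delta\sigma)$, and the Cramér–Wold device gives (5) with

$$C=\sigma^2W/s^2.$$

Put $\theta_0=\theta/\|\theta\|$. With probability tending to one, $T_n$ is a positive multiple of $\theta_0+QT_n/(\theta_0^\top T_n)$. The delta method applied to this vector turns (5) into (2). Substituting $W$, $s$ and $\sigma$ gives the stated constants. ∎
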